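\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}{Invariant}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\Boruvka}{Bor\r{u}vka}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\polylog}{polylog}

\title{Congested Clique MST in $O(\sqrt{\log n})$ Rounds\\ with Near-Linear Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how quickly a minimum spanning tree can be computed in the congested
clique when the $n$ nodes may send only $\Ot(n)$ messages in total. With no
limit on messages, $O(1)$ rounds suffice. With $\Ot(n)$ messages, the best
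bound we know of is the $O(\log n\log^* n/\log\log n)$ rounds obtained by
Pemmaraju and Sardeshmukh in 2016. Algorithms that see the input only through
linear sketches of near-linear total size need $\Omega(\log n/\log\log n)$
rounds.

We give a randomized algorithm that computes an exact minimum spanning tree in
$O(\sqrt{\log n})$ rounds using $O(n\log^8 n)$ messages, with high probability.
The main ingredient is a constant-round procedure that lets a large component
sample polynomially many (in its size) of its light outgoing edges, while its
nodes send polylogarithmically many messages on average. To our knowledge, this
is the first algorithm with near-linear message complexity that takes
$O(\log^{1-\varepsilon} n)$ rounds for a constant $\varepsilon>0$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Finding a minimum spanning tree (MST) is one of the central problems of
distributed computing, and it is the problem for which the congested clique was
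introduced~\cite{LPPP05}. In the \defn{congested clique}, each of $n$ nodes
knows its own edges in a weighted input graph, and in every round each node may
send an $O(\log n)$-bit message to each other node. The round complexity of MST
in this model is well understood. A sequence of papers reduced it from
$O(\log\log n)$~\cite{LPPP05} to $O(\log\log\log n)$~\cite{HPPSS15}, to
$O(\log^* n)$~\cite{GP16}, and finally to $O(1)$~\cite{JN18,Now21}.

These algorithms may send $\Theta(n^2)$ messages in order to output $n-1$ edges.
The number of messages is an important cost in its own right. For example, it
governs the cost of running a clique algorithm on a smaller number of
machines~\cite{KNPR15}. Much less is known when the number of messages must be
close to the size of the output.

Hegeman et al.~\cite{HPPSS15} showed that $\Ot(n)$ messages\footnote{The
notation $\Ot$ hides factors polylogarithmic in $n$. An event holds \defn{with
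high probability (w.h.p.)} if it has probability at least $1-n^{-c}$ for any
desired constant $c$, on which the hidden constants may depend.} suffice given
$O(\log^5 n)$ rounds, and asked whether a sublogarithmic number of rounds is
possible. Pemmaraju and Sardeshmukh~\cite{PS16} gave an algorithm with
$\Ot(n^{1+\varepsilon}/\varepsilon)$ messages and $O(\log^* n/\varepsilon)$
rounds. For $\Ot(n)$ messages this is $O(\log n\log^* n/\log\log n)$ rounds,
which is sublogarithmic but still $\log^{1-o(1)}n$.

There is a reason why their approach stops there. It is built on linear
sketches, and Assadi, Kol and Zhang~\cite{AKZ24} proved that $\Ot(n)$ space
requires $\Omega(\log n/\log\log n)$ passes for MST in dynamic streams. The same
lower bound therefore applies to the number of rounds of adaptive linear
sketching. This leaves the following question:

\begin{quote}
\emph{Can an exact MST be computed in the congested clique with $\Ot(n)$
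messages and $O(\log^{1-\varepsilon} n)$ rounds, for some constant
$\varepsilon>0$?}
\end{quote}

\noindent We show that it can, with $\varepsilon=1/2$. We begin with a simple
algorithm that takes $O(\log n/\log\log n)$ rounds. It starts from an arbitrary
spanning tree and repeatedly reduces a measure of the tree's error. We then give
an improved algorithm, which builds a tree of small error by a different method
and uses the simple algorithm only to finish.

\begin{theorem}\label{thm:main}
There is a randomized congested clique algorithm that, w.h.p., computes the
minimum spanning forest of any $n$-vertex graph with $O(\log n)$-bit weights in
$O(\sqrt{\log n})$ rounds using $O(n\log^8 n)$ messages. It needs no shared
randomness, and all local computation takes polynomial time.
\end{theorem}

The model is the same as in~\cite{PS16}. We do not prove a matching lower bound
on the number of rounds.

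\subsection{Technical Overview}

In \Boruvka{}'s algorithm, each fragment of a growing forest selects its
lightest outgoing edge. Under our message budget a node cannot even learn which
of its edges are outgoing. The standard remedy is
cancellation~\cite{AGM12,KKM13,KKT15}: if all members of a fragment add up
linear sketches of their edges, then the internal edges disappear from the sum.
Following~\cite{PS16}, we run \Boruvka{}'s algorithm on random samples of the
edges, and sketch only the edges that are lighter than the one a fragment
selected.

\myparagraph{Deferring edges}
A fragment that selects from a sample passes over some lighter edges. We
\emph{defer} these edges, removing them from the graph for the rest of the run.
The result is the exact MST of the remaining graph. If no fragment defers more
than $K$ edges, we say that the run has error $K$. Sketches then let us sample
the deferred edges at rate about $\log n/K$, and a new run on these samples has
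error $O(K/\log n)$. Error $K$ can thus be eliminated in
$O(\log K/\log\log n)$ rounds.

\myparagraph{Learning more from a large fragment}
The gain per step is small because every member must contribute to every sketch
of its fragment. A fragment therefore learns only $\polylog n$ edges, however
large it is. To do better, we color the vertices randomly with $q$ colors and
sample only monochromatic edges. Internal edges now cancel within each color
class, so the fragment obtains $q$ sketches at the same cost per node.

A color class may still have too many sampled outgoing edges to decode, since
the edges may be concentrated on a few vertices. However, the edges of each
color have a small vertex cover, and a cover can be found from a sketch. Each
member of the class then announces itself directly to the vertices of the cover.
After this exchange, every edge we want is recognized as outgoing by one of its
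endpoints.

\myparagraph{Running many levels at once}
Repeating this procedure brings the error of a large fragment down doubly
exponentially. It applies simultaneously to all sets formed from fewer than
$2^x$ current fragments, as long as we aim only for error $2^{O(x)}$. Once
fragments are large, $x$ levels of \Boruvka{}'s algorithm therefore cost
$O(\log\log n)$ rounds on average. Including the final elimination of the error,
the number of rounds is
\[
O\!\left(\frac{\log n}{x}\log\log n+\frac{x}{\log\log n}\right),
\]
which is $O(\sqrt{\log n})$ for $x\approx\sqrt{\log n}\,\log\log n$.

\section{Preliminaries}\label{sec:prelims}

\myparagraph{Model}
The input is a simple graph $G=(V,E)$ with weights $w$, whose vertices are the
nodes of the clique. As in~\cite{PS16}, every node knows the identifiers of all
nodes (the KT$_1$ assumption), so we take $V=[n]$. At the end, each node must
know its edges in the minimum spanning forest. A \defn{word} is $O(\log n)$
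bits. The \defn{name} of an edge is a word holding its endpoints and weight.
Ties are broken by endpoints, so weights are distinct. Node $1$ acts as the
\defn{coordinator}.

\myparagraph{Notation}
We assume that $n$ exceeds a sufficiently large constant. Let
$\ell=\lceil\lg n\rceil$, and let $\beta$ be the least power of two that is at
least $\ell$.

The \defn{backbone} $B$ is the path with edges $\{v,v+1\}$ for $v<n$. If one of
these edges is absent from the input, we add it with a weight larger than every
input weight. This makes $G$ connected, and removing the added edges from
$\MST(G)$ gives the required forest. The coordinator learns $B$ in one round.

For $\emptyset\ne X\subsetneq V$, let $\delta(X)$ be the set of edges with
exactly one endpoint in $X$. For an edge set $F\supseteq B$, let $\theta_F(X)$
be the weight of the lightest edge of $F\cap\delta(X)$.

\myparagraph{Communication Primitives}
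We use three operations, in which keys and values are words.
\begin{itemize}
\item \textsc{Transfer} moves $O(n)$ words in total from arbitrary nodes to the
coordinator, or from the coordinator to arbitrary nodes.
\item In \textsc{Add}, each node submits $\polylog n$ key--value pairs, with
$O(n)$ distinct keys overall. The coordinator learns the XOR of the values
submitted for each key.
\item In \textsc{Read}, the coordinator holds a table of $O(n)$ key--value
pairs, and each node looks up $\polylog n$ keys of its choice.
\end{itemize}

\begin{lemma}\label{lem:primitives}
Each operation takes $O(1)$ rounds w.h.p.\ and $O(n+R)$ messages, where $R$ is
the total number of submissions or lookups.
\end{lemma}

\noindent The proof is in Appendix~\ref{app:primitives}.

\myparagraph{Sketches}
We use the syndromes of BCH codes in the following form (see~\cite{DORS08}). For
every $b\ge1$ there is a deterministic map $\varphi_b$ from sets of words to
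strings of $O(b)$ words such that
$\varphi_b(A\triangle A')=\varphi_b(A)\oplus\varphi_b(A')$. The map is
computable in polynomial time, and any set $A$ with $|A|\le b$ can be decoded
from $\varphi_b(A)$ in polynomial time. We apply it to sets of edge names.

\myparagraph{Samples}
Let $q,r\le n^{O(1)}$ be powers of two. Draw $h\colon V\to[q]$ and
$g\colon\binom V2\to[r]$ independently from $2\ell$-wise independent families.
The set
\[
S=\bigl\{\{u,v\}\in E : h(u)=h(v)\text{ and }g(\{u,v\})=1\bigr\}
\]
is a \defn{sample} with $q$ \defn{colors} and \defn{density} $p=1/(qr)$. The
color of a vertex $u$ is $h(u)$, and a sampled edge has the color of its
endpoints. The coordinator draws the seeds of $h$ and $g$, which take $O(\ell)$
words, and every node reads them. Each node then knows its own edges in $S$.

A \defn{bundle} is a collection of $c\ell$ independent samples with the same
parameters, where $c$ is a sufficiently large constant. Its density is that of
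each of its samples. When we treat a bundle as an edge set, we mean the union of
its samples.

\myparagraph{Useful Lemmas}
In the next three lemmas, $H$ is a set of edges fixed before the sample or
bundle is drawn. They are proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:hit}
If $|H|\ge 2/p$, then w.h.p.\ a bundle of density $p$ contains an edge of $H$.
\end{lemma}

\begin{lemma}\label{lem:few}
If $|H|\le\lambda/p$ for an integer $\lambda\ge1$, then w.h.p.\ a sample of
density $p$ contains at most $2\lambda\ell^2$ edges of $H$.
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $S$ be a sample with $q$ colors and density $p$. If $|H|\le q/p$, then
w.h.p., for every color, the edges of $H\cap S$ of that color have a vertex
cover of size at most $2\ell$.
\end{lemma}

Our algorithms rely on polynomially many high-probability events. We take a
union bound over all of them, so in each proof we may assume that the earlier
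steps succeeded.

\subsection{\Boruvka{}'s Algorithm with Deferred Edges}

The coordinator maintains a \defn{state}, which consists of a forest $T$ on $V$
and a \defn{ledger}. The vertex sets of the trees of $T$ are the
\defn{fragments}. The ledger is a sequence of \defn{entries} $(X,\theta)$, where
$X$ is a vertex set and $\theta$ is a weight. The entry \defn{defers} every edge
of $\delta(X)$ that is lighter than $\theta$ and is not deferred by an earlier
entry. We write $D$ for the set of all deferred edges. The state has
\defn{error} $K$ if each entry defers at most $K$ edges.

The coordinator does not know $D$. Given the name of an edge, however, it can
tell from the ledger whether that edge is deferred, and by which entry.

Starting from the empty forest and the empty ledger, we run \defn{levels}
$i=1,\dots,\ell$ as shown in Algorithm~\ref{alg:level}. A fragment is
\defn{active} at level $i$ if it is not $V$ and has fewer than $2^i$ vertices.
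A level takes a set $F$ of edges known to the coordinator, with
$B\subseteq F\subseteq E\setminus D$, and a further edge set $S$. The algorithm
only specifies the new state. How the coordinator finds the edges $e_X$ is the
subject of the later sections.

\begin{algorithm}[H]
\caption{One level of \Boruvka{}'s algorithm}\label{alg:level}
\begin{algorithmic}[1]
\Procedure{Level}{$i,F,S$}
\State For each active fragment $X$, let $e_X$ be the lightest edge of
  $(\delta(X)\setminus D)\cap(F\cup S)$
\State Append all the entries $(X,w(e_X))$ to the ledger, in any fixed order
\State Add all the edges $e_X$ to $T$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{invariant}\label{inv:mst}
No edge of $B$ is deferred, and $T\subseteq\MST(G-D)$.
\end{invariant}

\begin{invariant}\label{inv:size}
After level $i$, every fragment has at least $\min(2^i,n)$ vertices.
\end{invariant}

\begin{lemma}\label{lem:level}
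\textsc{Level} preserves both invariants and defers no edge of $F$. If $S=E$,
it defers no edges at all. If $S$ is a bundle of density $p$ that is independent
of the state and of $F$, then w.h.p.\ each new entry defers at most $2/p$ edges.
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be the deferred sets before and after the level. By the choice
of the edges $e_X$, no new entry defers an edge of $(F\cup S)\setminus D$. This
covers $F$, the backbone, every $e_X$, and the case $S=E$. The old edges of $T$
lie inside fragments, so they are not deferred either.

An MST edge remains one when other edges are deleted, so the old edges of $T$
belong to $\MST(G-D')$. Each $e_X$ is the lightest edge of
$\delta(X)\setminus D'$, so it belongs to $\MST(G-D')$ by the cut property. This
gives Invariant~\ref{inv:mst}. For Invariant~\ref{inv:size}, each active
fragment is joined to another fragment, and both have at least $2^{i-1}$
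vertices.

Finally, suppose that $\delta(X)\setminus D$ has at least $2/p$ edges. By
Lemma~\ref{lem:hit}, w.h.p.\ the bundle contains one of its $2/p$ lightest
edges, and $e_X$ is no heavier than that edge.
\end{proof}

After level $\ell$ the forest is a spanning tree, and we call the state
\defn{complete}.

\begin{lemma}\label{lem:complete}
In a complete state, $\MST(G)\subseteq T\cup D$. Moreover, if $F=T\cup B$, then
for every $X$, all edges of $\delta(X)$ lighter than $\theta_F(X)$ belong to
$D$.
\end{lemma}

\begin{proof}
By Invariant~\ref{inv:mst}, $T=\MST(G-D)$. An edge outside $T\cup D$ is
therefore the heaviest edge on a cycle, and is not in $\MST(G)$. The second
claim holds because $T$ contains the lightest edge of $\delta(X)\setminus D$.
\end{proof}

\section{A Simple Algorithm}\label{sec:simple}

In this section we show how to turn any complete state into the MST, in a number
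of rounds that depends on the error. On its own this gives an algorithm with
$O(\log n/\log\log n)$ rounds. The method is close to that of~\cite{PS16}. We
use fresh samples at each level and charge each edge only to the first entry
that defers it, which gives the bounds on individual entries that
Section~\ref{sec:improved} needs.

\subsection{Building Atoms}

The coordinator can receive only $O(n)$ words per round, so we first make the
number of fragments small. Let $i_0=5\lg\beta$. We run levels $1,\dots,i_0$ with
$F=B$ and $S=E$, and call the resulting fragments \defn{atoms}. These levels
defer nothing, so we drop their entries from the ledger.

\begin{lemma}\label{lem:atoms}
W.h.p., each level $i\le i_0$ takes $O(1)$ rounds and $O(n\ell^5)$ messages.
\end{lemma}

\begin{proof}
The coordinator makes a table giving the fragment of every vertex. An active
fragment has fewer than $\beta^5$ vertices. So if one of its members has an
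outgoing edge, its lightest such edge is among its $\beta^5$ lightest edges.
Each node reads its own fragment and those of the other endpoints of these
edges, and reports the lightest outgoing edge among them. The reports include
every $e_X$.
\end{proof}

All later runs start from the atoms with an empty ledger. By
Invariant~\ref{inv:size}, level $i$ creates at most $n/2^{i-1}$ entries. A
ledger therefore always has at most $2n/\beta^5$ entries. The set of each entry
is a union of atoms, and each vertex lies in at most one such set per level.

\subsection{Recovering Deferred Edges}

\begin{lemma}\label{lem:recover}
Suppose that the state has error $K$, and draw $O(\ell^2)$ fresh samples of
density at most $\beta/K$. W.h.p., these samples contain $O(n)$ deferred edges
in total, and the coordinator can learn $D\cap S$ for every such sample $S$ in
$O(1)$ rounds and $O(n\ell^6)$ messages.
\end{lemma}

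\begin{proof}
Let $b=2\beta\ell^2$. By Lemma~\ref{lem:few}, each sample contains at most $b$
of the edges deferred by each entry. Summing over samples and entries gives
$O(\ell^2)\cdot b\cdot 2n/\beta^5=O(n)$ edges.

Each node learns its atom, and reads the at most $\ell$ entries that contain it
from a table indexed by atom and level. It needs only the index and the weight
of each entry. For every such entry $(X,\theta)$ and every sample $S$, the node
applies $\varphi_b$ to the set of its own edges in $S$ that are lighter than
$\theta$. We sum these sketches over $X$ using \textsc{Add}. There are $O(n)$
keys, by the count above, and $O(\ell^6)$ submissions per node.

An edge inside $X$ is contributed twice and cancels. The coordinator thus
obtains $\varphi_b(Z)$, where
\[
Z=\{e\in S\cap\delta(X) : w(e)<\theta\}.
\]
The set $Z$ may be large, but each of its edges is deferred either by this entry
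or by an earlier one. The coordinator goes through the ledger in order. When it
reaches $(X,\theta)$, it knows by induction all edges of $S$ deferred by earlier
entries. It removes from the sketch those that lie in $Z$. What remains is the
sketch of the at most $b$ edges of $S$ deferred by $(X,\theta)$, which it
decodes. This induction is local to the coordinator and needs no communication.
\end{proof}

\subsection{Eliminating the Error}

Algorithm~\ref{alg:finish} takes a complete state with error $K$, where $K$ is a
power of two. Each iteration samples the deferred edges of the current state and
uses them to build a new state with smaller error.

\begin{algorithm}[H]
\caption{From a complete state to the MST}\label{alg:finish}
\begin{algorithmic}[1]
\Procedure{Finish}{$K$}
\While{$K>\beta$}
  \State Draw bundles $S_{i_0+1},\dots,S_\ell$ with one color and density
    $\beta/K$
  \State Recover $D\cap S_i$ for every $i$, and let $F\gets T\cup B$
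    \label{ln:recover}
  \State Reset $T$ to the forest of the atoms, and empty the ledger
  \For{$i=i_0+1,\dots,\ell$}
    \State \Call{Level}{$i,F,S_i$}\label{ln:rerun}
  \EndFor
  \State $K\gets 2K/\beta$
\EndWhile
\State Recover all of $D$, using the sample $E$ of density $1$
\State \Return the MST of $T\cup D$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\myparagraph{Cost Bounds}
The point to check is that the levels on Line~\ref{ln:rerun} need no
communication.

\begin{lemma}\label{lem:finish}
W.h.p., \textsc{Finish} returns $\MST(G)$ after $O(1+\lg K/\lg\ell)$ rounds,
each of which uses $O(n\ell^6)$ messages.
\end{lemma}

\begin{proof}
Consider an iteration that starts with error $K$. It draws $O(\ell^2)$ samples,
so Lemma~\ref{lem:recover} implements Line~\ref{ln:recover}. On
Line~\ref{ln:rerun}, the edge $e_X$ is either the lightest edge of
$F\cap\delta(X)$, or an edge of $S_i\cap\delta(X)$ lighter than $\theta_F(X)$.
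By Lemma~\ref{lem:complete}, every edge of the second kind was deferred in the
old state, and so has been recovered. The coordinator can test these edges
against the new ledger. It therefore runs all the levels locally.

The state before level $i$ is a function of $F$ and the bundles $S_j$ with
$j<i$, so it is independent of $S_i$. By Lemma~\ref{lem:level}, the new complete
state has error $2K/\beta$. The loop thus ends after $O(1+\lg K/\lg\ell)$
iterations. At that point $1\le\beta/K$, so Lemma~\ref{lem:recover} recovers all
of $D$. The output is correct by Lemma~\ref{lem:complete}.
\end{proof}

\begin{theorem}\label{thm:simple}
W.h.p., the MST can be computed in $O(\log n/\log\log n)$ rounds with $\Ot(n)$
messages.
\end{theorem}

\begin{proof}
Build the atoms, and run the remaining levels locally with $F=B$ and
$S=\emptyset$. The resulting state trivially has error $2^{2\ell}\ge n^2$. Apply
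Lemma~\ref{lem:finish}.
\end{proof}

\section{An Improved Algorithm}\label{sec:improved}

We now build a much better initial state. Let
\[
x=\bigl\lceil\sqrt\ell\,\lg\ell\bigr\rceil,\qquad p_*=2^{-12x},\qquad
K_*=2/p_*,\qquad f_0=\bigl\lceil\sqrt\ell\,\bigr\rceil .
\]
We will run every level above $i_0$ with a fresh bundle of density $p_*$. By
Lemma~\ref{lem:level}, the state then has error $K_*$ at all times. In
particular, Lemma~\ref{lem:recover} applies to samples of density at most $p_*$.
Since \textsc{Finish}$(K_*)$ takes $O(\sqrt\ell)$ rounds, it remains to run the
levels in $O(\sqrt\ell)$ rounds. We run levels up to $f_0$ one at a time, and
the higher levels in groups.

\subsection{The Low Levels}

\begin{lemma}\label{lem:low}
Let $i_0<i\le f_0$, and let $S$ be a fresh bundle with one color and density
$p_*$. W.h.p., \textsc{Level}$(i,B,S)$ takes $O(1)$ rounds and $O(n\ell^6)$
messages.
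\end{lemma}

\begin{proof}
The coordinator recovers $D\cap S$ and transfers each of these $O(n)$ edges to
its endpoints. Every node now knows its edges in $S\setminus D$.

A member $u$ of an active fragment has fewer than $2^i\le 1/p_*$ edges inside
its fragment. By Lemma~\ref{lem:few}, the bundle contains at most $t=2c\ell^3$
of them. So if $u$ has an outgoing edge in $S\setminus D$, its lightest such
edge is among its $t+1$ lightest edges in $S\setminus D$. As in
Lemma~\ref{lem:atoms}, $u$ finds this edge by reading fragments, and reports it.
These reports and $B$ determine every $e_X$.
\end{proof}

\subsection{Windows and Candidates}

Suppose that level $f\ge f_0$ has just been run. The next \defn{window} consists
of levels $f+1,\dots,\min(f+y,\ell)$, where
\[
y=\min\bigl(\lfloor f/24\rfloor,\,x\bigr).
\]
Let $k=2^y$. We gather all the information needed for the window before running
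any of its levels, so the state and the set $D$ are fixed in the following
definitions.

The current fragments are the \defn{base fragments} of the window. A nonempty
union of base fragments is \defn{small} if it is not $V$ and has fewer than
$2^{f+y}$ vertices. By Invariant~\ref{inv:size}, a small set consists of fewer
than $k$ base fragments. Every fragment that will be active during the window is
small.

The coordinator keeps a set of known edges $F$, with
$B\subseteq F\subseteq E\setminus D$. The \defn{candidates} of a small set $X$
are the edges of $\delta(X)\setminus D$ that are lighter than $\theta_F(X)$. An
edge is a candidate if it is a candidate of some small set. We say that $F$ is
\defn{$N$-accurate} if every small set has at most $N$ candidates.

There are too many small sets to treat separately, so we first find a small
family that has the same candidates. Contract the base fragments and run
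Kruskal's algorithm on $F$. The components that appear form a binary
\defn{merge tree}, whose leaves are the base fragments and whose root is $V$.
For every set $C\ne V$ in this tree, $\theta_F(C)$ is the weight of the edge
that merges $C$ into its parent. A \defn{block} is a small set $C$ of the merge
tree whose parent either is not small or has at least $2|C|$ vertices.

\begin{lemma}\label{lem:blocks}
There are at most $2n/2^f$ blocks, and each vertex lies in at most $y$ of them.
Every candidate is a candidate of some block.
\end{lemma}

\begin{proof}
If $V$ is the only base fragment, there is nothing to prove. Otherwise the merge
tree has at most $n/2^f$ leaves, which gives the first bound. If
$C\subsetneq C'$ are blocks, then the parent of $C$ lies in $C'$ and is small,
so $|C'|\ge2|C|$. Block sizes lie in $[2^f,2^{f+y})$, which gives the second
bound.

Let $e=\{u,v\}$ be a candidate of a small set $X$, with $u\in X$. Note that
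$e\notin F$. Let $C_0$ be the component of $u$ after Kruskal's algorithm has
processed the edges of $F$ lighter than $e$. None of those edges leaves $X$, so
$C_0\subseteq X$. Hence $C_0$ is small and does not contain $v$. Every proper
ancestor of $C_0$ is formed by an edge heavier than $e$. One of these ancestors
is the lowest set $Z$ of the tree that contains both $u$ and $v$.

Consider a child of $Z$ with the fewest vertices. If it is small, then it is a
block. It contains exactly one endpoint of $e$, and it is merged into $Z$ by an
edge heavier than $e$, so $e$ is its candidate.

Otherwise neither child of $Z$ is small. Let $C$ be the highest small ancestor
of $C_0$, possibly $C_0$ itself. Then $C$ is a block and lies strictly below
$Z$, so it contains $u$ but not $v$. Its parent is formed by an edge heavier
than $e$, so $e$ is a candidate of $C$.
\end{proof}

\subsection{Collecting Sampled Candidates}

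We next show how to learn every candidate in a sample, even if a block has far
more sampled candidates than a sketch can hold. We need a sketch that finds a
vertex cover. The following one is a variant of the subgraph sampling of Chitnis
et al.~\cite{CCEHMMV16}.

A \defn{probe} consists of a uniformly random $j\in[2\ell+1]$, a set $Y$ that
contains each vertex with probability $1/(4\beta)$, and a set $P$ that contains
each vertex pair with probability $2^{-j}$. The two sets are given by
independent hash functions, each $3$-wise independent. An edge \defn{passes} the
probe if it is in $P$ and both of its endpoints are in $Y$. The \defn{value} of
the probe on an edge set $H$ is the XOR of the names of the edges of $H$ that
pass.

\begin{lemma}\label{lem:probe}
Let $H$ be a fixed edge set that has a vertex cover of size at most $2\ell$.
Evaluate $\Theta(\ell^4)$ independent probes on $H$. For each value that has the
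form of an edge name, put both endpoints in a set $W$. W.h.p., $W$ is a vertex
cover of $H$.
\end{lemma}

\begin{proof}
Let $U$ be a cover with $|U|\le2\ell$, let $\{u,v\}\in H$, and write
$\pi=1/(4\beta)$. With probability at least $\pi^2(1-|U|\pi)\ge\pi^2/2$, the set
$Y$ contains $u$ and $v$ and no other vertex of $U$. Fix such a $Y$, and let
$m\ge1$ be the number of edges of $H$ inside it. Each of them has an endpoint in
$U\cap Y\subseteq\{u,v\}$.

With probability $1/(2\ell+1)$ we have $j=\lceil\lg m\rceil+1$, and so
$1/4<m2^{-j}\le1/2$. In that case exactly one of the $m$ edges is in $P$ with
probability at least $m2^{-j}(1-m2^{-j})\ge1/8$. The value of the probe is then
the name of an edge incident to $u$ or $v$.

Each probe thus puts $u$ or $v$ in $W$ with probability $\Omega(1/\ell^3)$. The
lemma follows by a union bound over $H$. Values that are not names of edges of
$H$ can only add further vertices to $W$.
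\end{proof}

\begin{lemma}\label{lem:collect}
Let $q\le2^{f/2}$ and $p\le p_*$, and suppose that $F$ is $(q/p)$-accurate. Draw
$O(\ell^2)$ fresh samples with $q$ colors and density $p$. W.h.p., the
coordinator can learn all candidates in these samples in $O(1)$ rounds and
$O(n\ell^7)$ messages.
\end{lemma}

\begin{proof}
The coordinator numbers the base fragments in the leaf order of the merge tree,
so that each block is an interval of numbers. Each node learns the number of its
base fragment. It then reads the interval and the weight $\theta_F(C)$ of every
block $C$ that contains it. The coordinator also recovers the deferred edges of
all samples, by Lemma~\ref{lem:recover}.

We describe the remaining steps for one sample $S$. All samples are handled in
parallel. For a block $C$ and a color $a$, let $H_{C,a}$ be the set of
candidates of $C$ that are in $S$ and have color $a$. By Lemma~\ref{lem:blocks},
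it suffices to learn all the sets $H_{C,a}$.

\emph{Finding covers.}
A block is small, so it has at most $q/p$ candidates. By Lemma~\ref{lem:cover},
every $H_{C,a}$ has a vertex cover of size at most $2\ell$. The coordinator
draws $\Theta(\ell^4)$ probes, and all nodes read their seeds.

For each block $C$ containing it, node $u$ evaluates every probe on its own
edges in $S$ that are lighter than $\theta_F(C)$. It submits the value to
\textsc{Add}, with a key made of the sample, the block, its color $h(u)$, and
the probe. The endpoints of a sampled edge have the same color, so an edge
inside $C$ is submitted twice under the same key and cancels. For block $C$ and
color $a$, the coordinator therefore obtains the values of the probes on
\[
\{e\in S\cap\delta(C) : e\text{ has color }a\text{ and }w(e)<\theta_F(C)\}.
\]
This set consists of $H_{C,a}$ and some edges of $D\cap S$. The coordinator
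knows the latter and removes their contribution. By Lemma~\ref{lem:probe}, it
obtains a vertex cover $W_{C,a}$ of $H_{C,a}$ of size $O(\ell^4)$.

\emph{Announcing membership.}
For each block $C$ containing it, node $u$ reads the list $W_{C,h(u)}$, together
with the base fragment number of each listed vertex. It then sends its own base
fragment number directly to every vertex on any of its lists. This message is
the same for all blocks and samples, so each link carries at most one message in
each direction.

\emph{Reporting edges.}
Let $u\in C$, and let $\{u,v\}\in S$ be lighter than $\theta_F(C)$. Write
$W=W_{C,h(u)}$. We claim that if $u$ or $v$ is in $W$, then $u$ can decide
whether $v\in C$.

If $v\in W$, then $u$ has read the number of $v$. Suppose that $u\in W$. If $v$
is in $C$, then $v$ has read the same list $W$, because $h(v)=h(u)$, and so it
has announced itself to $u$. Hence $v\in C$ exactly when $u$ has received from
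$v$ a number in the interval of $C$. This proves the claim.

Whenever $u$ finds in this way that $v\notin C$, it reports the edge to the
coordinator. Every edge of $H_{C,a}$ is reported by its endpoint in $C$, since
$W_{C,a}$ is a cover. Conversely, every reported edge is a sampled edge that is
either a candidate of a block or deferred. The coordinator discards the deferred
ones.

\emph{Cost.}
Over all samples, the \textsc{Add} and \textsc{Read} operations for probes and
covers involve
\[
O(\ell^2)\cdot\frac{2n}{2^f}\cdot q\cdot O(\ell^4)
=O\bigl(n\ell^6\,2^{-f/2}\bigr)=O(n)
\]
keys, because $f\ge\sqrt\ell$. The table of blocks is smaller still. Each node
makes $O(\ell^2\cdot y\cdot\ell^4)=O(\ell^7)$ submissions, lookups and
announcements.

By Lemma~\ref{lem:few}, each sample contains at most $2q\ell^2$ candidates of
each block. By the same count, there are $O(n)$ sampled candidates in total.
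There are also $O(n)$ sampled deferred edges, by Lemma~\ref{lem:recover}. A node
reports each edge at most once, so one \textsc{Transfer} delivers all reports.
\end{proof}

\subsection{Improving the Accuracy}

Adding the collected edges to $F$ makes it more accurate. We cannot take a union
bound over all small sets, so the proof identifies polynomially many edge sets
that the bundle must hit.

\begin{lemma}\label{lem:accuracy}
Let $S$ be a fresh bundle of density $p$, and let $F'$ consist of $F$ and all
candidates in $S$. W.h.p., $F'$ is $(4k^2/p)$-accurate.
\end{lemma}

\begin{proof}
Let $M=2/p$. Fix a base fragment $A$ and an edge weight $\theta$. Divide the
edges of $\delta(A)\setminus D$ that are lighter than $\theta$ into
\emph{groups}, according to the base fragment containing the other endpoint.
Each group of at least $M$ edges forms a \emph{bin} by itself. Pack the other
groups greedily, without splitting them, into \emph{mixed bins} of between $M$
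and $2M$ edges. Fewer than $M$ edges are left over.

Over all $A$ and $\theta$ there are polynomially many bins, and they do not
depend on $S$. By Lemma~\ref{lem:hit}, w.h.p.\ every bin contains an edge of
$S$. Assume that this holds.

Let $X$ be any small set, and let $\theta=\theta_{F'}(X)\le\theta_F(X)$. No edge
of $S\setminus D$ lighter than $\theta$ leaves $X$. Indeed, such an edge would
be a candidate of $X$ with respect to $F$, and so would be in $F'$, contrary to
the definition of $\theta$.

Now take a base fragment $A\subseteq X$ and consider the bins for $A$ and
$\theta$. The sampled edge in each bin must end inside $X$. A bin made of a
single group therefore has no edge leaving $X$. Every mixed bin contains the
group of some base fragment in $X$, and different bins contain different groups.
So there are at most $k-1$ mixed bins.

It follows that at most $2M(k-1)+M\le2Mk$ candidates of $X$ with respect to $F'$
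have an endpoint in $A$. Summing over the base fragments of $X$ gives at most
$2Mk^2=4k^2/p$ candidates.
\end{proof}

Algorithm~\ref{alg:window} processes a window. It improves $F$ until samples of
density $p_*$ can be collected, and then runs all levels of the window locally.
The variable $d$ records that $F$ is $(2^d/p_*)$-accurate.

\begin{algorithm}[H]
\caption{Running the window that follows level $f$}\label{alg:window}
\begin{algorithmic}[1]
\Procedure{Window}{$f$}
\State $y\gets\min(\lfloor f/24\rfloor,x)$,\quad $F\gets B$,\quad
  $d\gets2\ell-12x$
\While{$d>12y$}
  \State $z\gets\min(\lfloor f/2\rfloor,\lfloor d/2\rfloor)$
  \State Draw a bundle with $2^z$ colors and density $2^{z-d}p_*$
    \label{ln:draw}
  \State Collect the candidates in this bundle and add them to $F$
    \label{ln:collect}
  \State $d\gets d-z+3y$\label{ln:update}
\EndWhile
\State Draw bundles $S_1,\dots,S_y$ with $2^d$ colors and density $p_*$
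  \label{ln:final}
\State Collect the candidates in these bundles, leaving $F$ unchanged
  \label{ln:finalcollect}
\For{$j=1,\dots,\min(y,\ell-f)$}
  \State \Call{Level}{$f+j,F,S_j$}
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Cost Bounds}

\begin{lemma}\label{lem:window}
W.h.p., \textsc{Window}$(f)$ keeps the error at most $K_*$ and takes
$O(\ell/f+\lg\ell)$ rounds, each of which uses $O(n\ell^7)$ messages.
\end{lemma}

\begin{proof}
We first show that whenever the loop condition is tested, $d>0$ and $F$ is
$(2^d/p_*)$-accurate. Initially $2^d/p_*=2^{2\ell}\ge n^2$, and $d>0$ because
$n$ is large.

Consider an iteration, and let $q=2^z$ and $p=2^{z-d}p_*$. Since $2z\le d$, we
have $pq\le1$, so the bundle on Line~\ref{ln:draw} is well defined. We also have
$p\le p_*$, $q\le2^{f/2}$ and $q/p=2^d/p_*$. Lemma~\ref{lem:collect} therefore
implements Line~\ref{ln:collect}. By Lemma~\ref{lem:accuracy}, and since
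$k\ge4$, every small set afterwards has at most
\[
4k^2/p\le k^3/p=2^{d-z+3y}/p_*
\]
candidates. This matches Line~\ref{ln:update}, and $d$ stays positive because
$z\le d/2$.

Next we count iterations. In the loop, $d>12y$ and $f\ge24y$, so $z\ge6y$ and
$d$ decreases by at least $z/2$. Each iteration thus either subtracts
$\Omega(f)$ from $d$ or shrinks it by a constant factor. As $d$ starts below
$2\ell$, there are $O(\ell/f+\lg\ell)$ iterations.

After the loop, $d\le12y\le\min(f/2,12x)$. Hence $2^dp_*\le1$ and
$2^d\le2^{f/2}$. The bundles on Line~\ref{ln:final} are therefore well defined.
They contain $O(\ell^2)$ samples, so Lemma~\ref{lem:collect} implements
Line~\ref{ln:finalcollect}.

Finally, consider level $f+j$. By Lemma~\ref{lem:level}, no edge of $F$ has been
deferred by the earlier levels of the window. An active fragment $X$ is a small
set. The edge $e_X$ is either the lightest edge of $F\cap\delta(X)$, or an
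undeferred edge of $S_j\cap\delta(X)$ lighter than $\theta_F(X)$. The deferred
set only grows, so every edge of the second kind was a candidate on
Line~\ref{ln:finalcollect} and has been collected. The coordinator can thus run
the level locally.

The state before this level is a function of the state at the start of the
window, of $F$, and of $S_1,\dots,S_{j-1}$. All of these are independent of
$S_j$. By Lemma~\ref{lem:level}, each new entry defers at most $2/p_*=K_*$
edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm builds the atoms and runs levels $i_0+1,\dots,f_0$ one at a time.
It then runs consecutive windows until level $\ell$ is done, and calls
\textsc{Finish}$(K_*)$. Lastly, the coordinator drops the edges that were added
for the backbone and transfers each remaining MST edge to its endpoints. The
state passed to \textsc{Finish} is complete and has error $K_*$, so the output
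is correct by Lemma~\ref{lem:finish}.

By Lemmas~\ref{lem:atoms} and~\ref{lem:low}, the levels up to $f_0$ take
$O(\sqrt\ell)$ rounds. By Lemma~\ref{lem:finish}, \textsc{Finish} takes
$O(x/\lg\ell)=O(\sqrt\ell)$ rounds. It remains to sum the bound of
Lemma~\ref{lem:window} over the windows.

First consider the windows that start at some $f<24x$. Each increases $f$ by
$\lfloor f/24\rfloor\ge f/48$. There are therefore $O(\lg\ell)$ of them, and
their terms $\ell/f$ decrease geometrically. Together they take
\[
O\bigl(\ell/f_0+\lg^2\ell\bigr)=O\bigl(\sqrt\ell\,\bigr)
\]
rounds. Every later window has $y=x$. The $j$-th of these starts at some
$f\ge jx$, so there are at most $\ell/x$ of them, and they take
\[
\sum_{j\le\ell/x}O\!\left(\frac{\ell}{jx}+\lg\ell\right)
=O\!\left(\frac{\ell\lg\ell}{x}\right)=O\bigl(\sqrt\ell\,\bigr)
\]
rounds.

Every round uses $O(n\ell^7)$ messages, for a total of
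$O(n\ell^{7.5})=O(n\log^8 n)$. All random seeds are drawn by the coordinator,
and distributing them is included in these bounds. The local work consists of
hashing, sketching, decoding, and running Kruskal's and \Boruvka{}'s algorithms,
all of which take polynomial time.
\end{proof}

\section{Related Work}

\myparagraph{MST in the Congested Clique}
The closest work is that of Pemmaraju and Sardeshmukh~\cite{PS16}, who also give
an $O(\log^* n)$-round algorithm with $\Ot(\sqrt{mn})$ messages for graphs with
$m$ edges. They combine the sampling method of Karger, Klein and
Tarjan~\cite{KKT95} with weight-restricted sketches of \Boruvka{} fragments.
Section~\ref{sec:simple} follows this plan, although it uses none of their
lemmas. The KT$_1$ assumption is necessary for all results of this kind: without
it, $\Omega(m)$ messages are needed even for connectivity~\cite{HPPSS15}.

\myparagraph{Message-Efficient MST in General Networks}
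When messages may travel only along input edges, King, Kutten and
Thorup~\cite{KKT15} compute an MST with $\Ot(n)$ messages. Trade-offs between
rounds and messages in that setting were obtained by Gmyr and
Pandurangan~\cite{GmP18} and by Ghaffari and Kuhn~\cite{GK18}, and were recently
improved by Izumi, Kitamura and Masuzawa~\cite{IKM26}. The round bounds there
are polynomial in $n$.

\myparagraph{Sketching and Sampling}
The cancellation of internal edges comes from the work of Ahn, Guha and
McGregor~\cite{AGM12} and of Kapron, King and Mountjoy~\cite{KKM13}. Sampling
the monochromatic edges of a random coloring has been used for triangle
counting~\cite{PT12} and for parallel matching~\cite{CLMMOS18}. We use it
because it preserves cancellation within each color. Pettie and
Ramachandran~\cite{PR08} studied sampling with limited independence in MST
algorithms.

\section{Discussion}

We have shown that an exact MST can be computed in the congested clique with
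$\Ot(n)$ messages in $O(\sqrt{\log n})$ rounds. This is polynomially fewer
rounds than linear sketching allows~\cite{AKZ24}. The lower bound for sketching
does not apply because, at the low levels, nodes select their lightest edges
directly. At the high levels the obstacle is that nodes do not know the
fragments of their neighbors, and colored samples overcome it. We have not tried
to optimize the constants or the logarithmic factors in the message bound.

The main remaining question is whether $O(1)$ rounds, or even
$(\log\log n)^{O(1)}$ rounds, are possible with $\Ot(n)$ messages. Our bound
balances two sequential processes. A window can start only after the sampled
deferred edges of the earlier windows can be recovered, and \textsc{Finish}
gains only a logarithmic factor per iteration. A substantial speedup of either
process would improve the theorem.

It would also be interesting to bound the load on each node, as in the
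node-capacitated clique~\cite{AGGHKLS19}. Our algorithm bounds only the total
number of messages, and a vertex of a cover may receive many announcements in
one round.

\appendix

\section{Communication Primitives}\label{app:primitives}

Routing and aggregation procedures of this kind are standard (see, for
example,~\cite{PS16,AGGHKLS19}). We prove the versions that we use.

\begin{proof}[Proof of Lemma~\ref{lem:primitives}]
For a \textsc{Transfer} to the coordinator, each node first sends the number of
words it holds. The coordinator replies with offsets, so that the words are
numbered consecutively and each node holds an interval of numbers. Word $j$ is
then relayed through node $1+(j\bmod n)$. There are $O(n)$ words, so each link
carries $O(1)$ of them. For the other direction, the coordinator numbers the
words in order of destination and uses the same relays.

For \textsc{Add}, arrange $s^2$ virtual nodes in an $s\times s$ grid, where
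$s=\lceil\sqrt n\,\rceil$ and each real node simulates at most two virtual ones.
The coordinator broadcasts a fresh $t$-wise independent hash function from keys
to grid positions, where $t$ is a large constant. This takes $O(1)$ words. The
position of a key is its \emph{owner}. A submission first moves within its row
to the column of its owner. There, all values with the same key are combined by
XOR, and the result moves within the column to the owner. The owners combine the
values again and deliver their $O(n)$ results by a \textsc{Transfer}.

The load on a row link is the number of keys of one node that hash to one
column. It is at least $t$ with probability at most $(\polylog n/s)^t$. The load
on a column link is the number of distinct keys from one row that hash to one
owner. A row has at most $s\polylog n$ keys, so this load is at least $t$ with
probability at most $(s\polylog n/s^2)^t$. For large enough $t$, all loads are
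below $t$ w.h.p. Each submission causes $O(1)$ messages.

For \textsc{Read}, the coordinator first transfers each pair of the table to the
owner of its key. Lookups travel to the owners as in \textsc{Add}, with equal
keys merged on the way, and the answers retrace the same links.
\end{proof}

\section{Additional Proofs}\label{app:proofs}

All three sampling lemmas follow from one observation. A forest with $j\le\ell$
edges touches at most $2\ell$ vertices, so these vertices receive independent
colors. Revealing the colors from the root of each tree downwards shows that all
$j$ edges are monochromatic with probability $q^{-j}$. The whole forest is
therefore contained in the sample with probability exactly $p^j$. We also use
the fact that $1/\ell!=n^{-\omega(1)}$.

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Any two edges of a simple graph form a forest, so edges are sampled pairwise
independently. The number of edges of $H$ in one sample has mean $\mu=p|H|\ge2$
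and variance at most $\mu$. By Chebyshev's inequality, it is zero with
probability at most $1/\mu\le1/2$. All $c\ell$ samples of the bundle miss $H$
with probability at most $n^{-c}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Split $H$ into at most $\lambda$ nonempty parts of at most $1/p$ edges each. The
sampled edges of a given part contain a forest of $\ell$ edges with probability
at most
\[
\binom{1/p}{\ell}p^\ell\le\frac1{\ell!}.
\]
There are at most $n^2$ parts, so w.h.p.\ this happens in none of them. The
sampled edges of each part then have a spanning forest with fewer than $\ell$
edges. They touch fewer than $2\ell$ vertices, and so number at most $2\ell^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Fix a color $a$. A given matching of $\ell$ edges is sampled, with all endpoints
of color $a$, with probability $(q^2r)^{-\ell}=(p/q)^\ell$. The probability that
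this happens for some matching in $H$ is at most
\[
\binom{|H|}{\ell}\left(\frac pq\right)^{\ell}\le\frac1{\ell!}.
\]
By a union bound, w.h.p.\ it happens for no color. For each color, a maximal
matching among the edges of $H\cap S$ of that color then has fewer than $\ell$
edges, and its endpoints form the required cover.
\end{proof}

\end{document}
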